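\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\s}[1]{\mathcal{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title{On extremal commuting row contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A commuting row contraction is a tuple $T=(T_1,\ldots,T_d)$ of commuting Hilbert space operators with $\sum_j T_jT_j^*\le I$. It is \emph{extremal}, in the sense of Agler, if it is a direct summand of every commuting row contraction that extends it. Richter and Sundberg decided extremality under several special hypotheses on the defect operator $D=(I-\sum_j T_jT_j^*)^{1/2}$. We give a necessary and sufficient condition with no hypothesis on $D$. The tuple $T$ is extremal if and only if the linear Koszul equations
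\begin{equation*}
T_iDy_j(p)-Dy_j(z_ip)=T_jDy_i(p)-Dy_i(z_jp),\qquad p\in\C[z_1,\ldots,z_d],
\end{equation*}
have no nonzero solution in the defect space whose Toeplitz matrix is bounded on the full Fock space.

When $D$ has finite rank, the condition says that an explicit determinantal ideal $J_T$ is dense in the Drury--Arveson space. For $d\ge2$, every polynomial ideal occurs as some $J_T$. At finite rank, one-dimensional extensions therefore detect extremality for $d=2$, while finite-dimensional extensions fail to detect it for $d\ge4$. We also show that, for $d\ge2$, the Agler boundary of the family of commuting row contractions is the whole family.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Write $\s A_d=\C[z_1,\ldots,z_d]$, and let $\ball_d$ be the open unit ball of $\C^d$. A \emph{commuting row contraction} is a tuple $T=(T_1,\ldots,T_d)$ of commuting operators on a Hilbert space $\s H$ such that
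\begin{equation*}
T_1T_1^*+\cdots+T_dT_d^*\le I.
\end{equation*}
We denote the class of all such tuples by $\F_d$. The \emph{defect operator} of $T$ is $D=(I-\sum_jT_jT_j^*)^{1/2}$, and the \emph{defect space} $\s D$ is the closure of $\ran D$. The \emph{rank} of $T$ is $\dim\s D$.

The basic examples come from the Drury--Arveson space $H^2_d$. This is the completion of $\s A_d$ in the inner product for which the monomials are orthogonal and $\|z^\alpha\|^2=\alpha!/|\alpha|!$. Its reproducing kernel on $\ball_d$ is $k_\lambda(z)=(1-\langle z,\lambda\rangle)^{-1}$. Given a Hilbert space $\s E$, let $S_j$ be multiplication by $z_j$ on $H^2_d\otimes\s E$. Then $I-\sum_jS_jS_j^*$ is the projection onto the constants \cite{arveson}. Suppose that $\s Q\subseteq H^2_d\otimes\s E$ is the orthogonal complement of an invariant subspace of $S$, and let $P$ be the projection onto $\s Q$. The compression $T_j=PS_j|_{\s Q}$ belongs to $\F_d$. With $\Gamma u=P(1\otimes u)$ for $u\in\s E$, we have
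\begin{equation}\label{compress}
p(T)\Gamma u=P(p\otimes u),\qquad D^2=\Gamma\Gamma^*,\qquad \ran D=\ran\Gamma .
\end{equation}
The last equality follows from the second by Douglas's lemma \cite{douglas}.

Agler \cite{agler} showed that the search for a model of a class of operators is governed by the members that cannot be extended in a nontrivial way.

\begin{mydef}
A tuple $R\in\F_d$ on $\s H\oplus\s K$ is an \emph{extension} of $T$ if $\s H$ is invariant for $R$ and $R|_{\s H}=T$. The extension is \emph{trivial} if $\s H$ reduces $R$, and \emph{finite-dimensional} if $\dim\s K<\infty$. We call $T$ \emph{extremal} if all of its extensions are trivial.
\end{mydef}

\begin{mydef}\label{model}
A \emph{model} for $\F_d$ is a subclass which is closed under direct sums and under unital $*$-representations of the generated $C^*$-algebras, and which contains an extension of every member of $\F_d$.
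\end{mydef}

By Agler's theorem, there is a smallest model, called the \emph{boundary}, and it is generated by the extremals. For $d=1$ the extremals are the coisometries, and one recovers the theorem of Sz.-Nagy.

Richter and Sundberg \cite{rs} took up this program for the families associated with the ball. For spherical isometries and spherical contractions they found all the extremals. For row contractions they obtained the following partial description.

\begin{thm}[Richter--Sundberg]\label{rs}
Let $T\in\F_d$ act on a nonzero space.
\begin{enumerate}
\item If $D=0$, then $T$ is extremal.
\item If $D$ is onto, then $T$ is not extremal.
\item If $D$ is a projection, then $T$ fails to be extremal if and only if there are $x_1,\ldots,x_d\in\ran D$, not all zero, with $T_ix_j=T_jx_i$ for all $i,j$.
\item If $\ran D=\C u$ with $u\ne0$, then $T$ is extremal if and only if the span of $u,T_1u,\ldots,T_du$ has dimension at least $3$.
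\end{enumerate}
\end{thm}

To our knowledge the problem has remained open for a general defect operator, even one of finite rank. The purpose of this paper is to solve it.

The difficulty is that an extension involves an unknown Hilbert space and an unknown commuting tuple on it, subject to nonlinear constraints. In Section~\ref{cycles} we eliminate both unknowns. We consider tuples of linear maps $y_j:\s A_d\to\s D$ satisfying
\begin{equation*}
T_iDy_j(p)-Dy_j(z_ip)=T_jDy_i(p)-Dy_i(z_jp),
\end{equation*}
and call them \emph{cycles}. Each cycle has a Toeplitz matrix indexed by words in $d$ letters. Theorem~\ref{main} says that $T$ is extremal if and only if zero is the only cycle whose matrix is bounded.

In Section~\ref{ideal} we suppose that $T$ has finite rank. Localizing the cycle equations at $b\in\C^d$ gives the linear map
\begin{equation}\label{delta}
\delta_T(b)(x_1,\ldots,x_d)=\bigl((T_i-b_i)Dx_j-(T_j-b_j)Dx_i\bigr)_{i<j},\qquad x_j\in\s D .
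\end{equation}
This is a finite matrix whose entries are polynomials in $b$. Let $J_T$ be the ideal generated by its minors of size $d\dim\s D$. Theorem~\ref{finite} states that
\begin{equation*}
T\text{ is extremal}\quad\Longleftrightarrow\quad J_T\text{ is dense in }H^2_d .
\end{equation*}
By contrast, $T$ has a nontrivial finite-dimensional extension exactly when $J_T$ has a zero in $\ball_d$. We prove that every ideal occurs as a $J_T$ when $d\ge2$. Thus the extremality problem at finite rank is equivalent to the density problem for polynomial ideals in $H^2_d$. Known results on cyclic polynomials \cite{aprss} then show that the answer depends on the dimension.

Finally, in Section~\ref{boundary} we prove that for $d\ge2$ the only model for $\F_d$ is $\F_d$ itself. The corresponding statement is known for hyponormal contractions \cite{dm} and for $\rho$-contractions with $\rho\le2$, $\rho\ne1$ \cite{dmw}. See \cite{timko} for the related problem on triples of commuting contractions.

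\section{Koszul cycles and extensions of a row contraction}\label{cycles}

Fix $T\in\F_d$ acting on $\s H$. We begin with the block form of an extension, which is also the starting point of \cite{rs}.

\begin{lem}\label{block}
The operators
\begin{equation*}
R_j=\begin{pmatrix}T_j&A_j\\0&B_j\end{pmatrix}\quad\text{on }\s H\oplus\s K
\end{equation*}
form a member of $\F_d$ if and only if the $B_j$ commute and $A_j=DX_j$, where the operators $X_j:\s K\to\s D$ satisfy
\begin{gather}
T_iDX_j-DX_jB_i=T_jDX_i-DX_iB_j\qquad\text{for all }i,j,\label{comm}\\
\Bigl\|\sum_jX_jk_j\Bigr\|^2+\Bigl\|\sum_jB_jk_j\Bigr\|^2\le\sum_j\|k_j\|^2\qquad\text{for all }k_j\in\s K.\label{contr}
\end{gather}
The extension is trivial if and only if every $X_j$ is zero.
\end{lem}

\begin{proof}
The inequality $\sum_jR_jR_j^*\le I$ says that
\begin{equation*}
\sum_j\|A_j^*h+B_j^*k\|^2\le\|Dh\|^2+\|k\|^2,\qquad h\in\s H,\ k\in\s K .
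\end{equation*}
Taking $k=0$ gives a factorization $A_j^*=X_j^*D$ with $X_j^*:\s D\to\s K$ bounded. The inequality then says that $(u,k)\mapsto(X_j^*u+B_j^*k)_j$ is a contraction from $\s D\oplus\s K$ to $\s K^d$. Passing to adjoints gives \eqref{contr}, and these steps are reversible. Equation \eqref{comm} is the upper right entry of $R_iR_j=R_jR_i$. The last assertion holds because $D$ is injective on $\s D$.
\end{proof}

We call a triple $(\s K,B,X)$ as in the lemma a \emph{datum}. It is \emph{observable} if the only $k\in\s K$ with $X_jp(B)k=0$ for all $j$ and all $p\in\s A_d$ is $k=0$. Restricting $B$ and $X$ to an invariant subspace of $B$ gives another datum, and preserves observability.

\begin{lem}\label{reduce}
Let $(\s K,B,X)$ be a datum.
\begin{enumerate}
\item If $X\ne0$, then there is an observable datum on a nonzero separable space of dimension at most $\dim\s K$.
\item If $\sum_jB_jB_j^*=I$ and $B_iB_j^*=B_j^*B_i$ for all $i,j$, then $X=0$.
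\end{enumerate}
\end{lem}

\begin{proof}
(1) Restrict to the invariant subspace generated by a vector on which some $X_j$ is nonzero. We may thus assume that $\s K$ is separable. The space
\begin{equation*}
\s K_0=\{k: X_jp(B)k=0\text{ for all }j,p\}
\end{equation*}
is a proper invariant subspace on which $X$ vanishes. The compression $B'$ of $B$ to $\s K\ominus\s K_0$ is a commuting tuple, and $X_jp(B')k=X_jp(B)k$ for $k\perp\s K_0$. Hence \eqref{comm} holds for $B'$, and the compressed datum is observable. Inequality \eqref{contr} persists because compression decreases its second term.

(2) Put $A_j=DX_j$. Taking $k_j=B_j^*k$ in \eqref{contr} gives $\sum_jA_jB_j^*=0$. Multiply \eqref{comm} on the right by $B_j^*$ and sum over $j$. The left side vanishes, so
\begin{equation*}
A_i=\sum_jT_jA_iB_j^* .
\end{equation*}
Since $B$ is a row contraction, $\|A_i^*h\|^2\le\sum_j\|A_i^*T_j^*h\|^2$. Iterating, and using $\|X_i\|\le1$, we obtain for every $n$
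\begin{equation*}
\|A_i^*h\|^2\le\sum_{j_1,\ldots,j_n}\|DT_{j_1}^*\cdots T_{j_n}^*h\|^2 .
\end{equation*}
The right sides have sum at most $\|h\|^2$ over $n\ge0$, by telescoping. They therefore tend to zero, and $A_i=0$.
\end{proof}

We now introduce the linear objects that will replace data.

\begin{mydef}
A \emph{cycle} of $T$ is a tuple $y=(y_1,\ldots,y_d)$ of linear maps $y_j:\s A_d\to\s D$ such that, for all $i,j$ and all $p\in\s A_d$,
\begin{equation}\label{cycle}
T_iDy_j(p)-Dy_j(z_ip)=T_jDy_i(p)-Dy_i(z_jp).
\end{equation}
\end{mydef}

The name refers to the Koszul complex \cite{taylor} of the commuting operators $\eta\mapsto T_i\eta(\cdot)-\eta(z_i\,\cdot)$ on the space of linear maps $\eta:\s A_d\to\s H$. Equation \eqref{cycle} says that $(Dy_j)_j$ is closed in degree one. By \eqref{comm}, any datum and any $k\in\s K$ give a cycle
\begin{equation}\label{orbit}
y_j(p)=X_jp(B)k .
\end{equation}

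Let $W$ be the set of words in the letters $1,\ldots,d$, including the empty word $\emptyset$. For $w=j_1\cdots j_n$, put $z^w=z_{j_1}\cdots z_{j_n}\in\s A_d$. Let $c_{00}(W)$ be the space of finitely supported functions $f:W\to\C$, with the $\ell^2$ norm. For such an $f$ and $v\in W$, define
\begin{equation*}
[f]_v=\sum_{w\in W}f(vw)z^w\in\s A_d .
\end{equation*}
Only finitely many of these polynomials are nonzero, and
\begin{equation}\label{recursion}
[f]_v=f(v)+\sum_jz_j[f]_{vj}.
\end{equation}

\begin{mydef}
A cycle $y$ is \emph{bounded} if there is a constant $M$ such that
\begin{equation}\label{bounded}
\sum_{v\in W}\Bigl\|\sum_jy_j([f]_{vj})\Bigr\|^2\le M^2\|f\|^2,\qquad f\in c_{00}(W).
\end{equation}
\end{mydef}

Equivalently, the matrix with entry $y_j(z^w)$ in position $(v,vjw)$, and zeros elsewhere, is bounded from $\ell^2(W)$ to $\ell^2(W)\otimes\s D$. Its adjoint is an analytic Toeplitz operator on the full Fock space, of the kind studied in \cite{popescu,dp}.

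Bounded cycles will come from the following estimate.

\begin{lem}\label{energy}
Let $B\in\F_d$ act on $\s K$ and have defect operator $\Delta$. Let $e\in\s K$ and $f\in c_{00}(W)$, and set
\begin{equation*}
k_v=[f]_v(B)\Delta e,\qquad q_v=\sum_j\|k_{vj}\|^2-\Bigl\|\sum_jB_jk_{vj}\Bigr\|^2 .
\end{equation*}
Then
\begin{equation*}
\sum_vq_v\le6\|e\|^2\|f\|^2,\qquad\sum_v\|\Delta k_v\|^2\le14\|e\|^2\|f\|^2 .
\end{equation*}
\end{lem}

\begin{proof}
Regard $B$ as a row operator from $\s K^d$ to $\s K$, and put $m_v=\sum_jB_jk_{vj}$. Since
\begin{equation*}
B^*\Delta^2B=B^*B-(B^*B)^2\le I-B^*B,
\end{equation*}
we have $\|\Delta m_v\|^2\le q_v$. By \eqref{recursion}, $k_v=f(v)\Delta e+m_v$. Therefore
\begin{align*}
\|k_v\|^2&\le\sum_j\|k_{vj}\|^2-q_v+2|f(v)|\,\|e\|\,q_v^{1/2}+|f(v)|^2\|e\|^2\\
&\le\sum_j\|k_{vj}\|^2-\tfrac12q_v+3|f(v)|^2\|e\|^2 .
\end{align*}
Sum over $v$. All the terms $\|k_v\|^2$ cancel except $\|k_\emptyset\|^2\ge0$, which gives the first estimate. The second follows from $\|\Delta k_v\|^2\le2|f(v)|^2\|e\|^2+2q_v$.
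\end{proof}

The estimate gives nothing when $\Delta=0$. To handle that case we use a theorem of Didas \cite{didas}; see also \cite{eschmeier}.

\begin{thm}[Didas]\label{reflexive}
Let $C_1,\ldots,C_d$ be commuting operators on a separable Hilbert space with $\sum_jC_j^*C_j=I$. Any operator that leaves invariant all the common invariant subspaces of the $C_j$ lies in the weakly closed unital algebra generated by the $C_j$.
\end{thm}

We can now state and prove the characterization.

\begin{thm}\label{main}
A commuting row contraction is extremal if and only if it has no nonzero bounded cycle.
\end{thm}

\begin{proof}
We treat the two implications separately.

\begin{claim}
If $T$ is not extremal, then it has a nonzero bounded cycle.
\end{claim}

\begin{proof}
By Lemmas~\ref{block} and~\ref{reduce}(1), there is an observable datum $(\s K,B,X)$ with $\s K$ nonzero and separable. In particular $X\ne0$.

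We first show that the restriction of $B$ to some invariant subspace has nonzero defect. Suppose otherwise. Then $\sum_jB_jB_j^*=I$. Moreover, if $P$ is the projection onto an invariant subspace and $k\in\ran P$, then
\begin{equation*}
\sum_j\|PB_j^*k\|^2=\|k\|^2=\sum_j\|B_j^*k\|^2 .
\end{equation*}
Thus every invariant subspace of $B$ is reducing. Taking orthogonal complements, the same is true of $B^*=(B_1^*,\ldots,B_d^*)$. By Theorem~\ref{reflexive}, each $B_i$ lies in the weakly closed algebra generated by $B^*$, which is commutative. Lemma~\ref{reduce}(2) now gives $X=0$, a contradiction.

After restricting the datum, we may therefore assume that the defect operator $\Delta$ of $B$ is nonzero. Choose $e$ with $\Delta e\ne0$, and let $y$ be the cycle \eqref{orbit} with $k=\Delta e$. It is nonzero by observability. In the notation of Lemma~\ref{energy}, inequality \eqref{contr} gives
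\begin{equation*}
\Bigl\|\sum_jy_j([f]_{vj})\Bigr\|^2=\Bigl\|\sum_jX_jk_{vj}\Bigr\|^2\le q_v .
\end{equation*}
That lemma shows that $y$ is bounded.
\end{proof}

\begin{claim}
If $T$ has a nonzero bounded cycle, then it is not extremal.
\end{claim}

\begin{proof}
Scale the cycle $y$ so that \eqref{bounded} holds with $M=1$. Then
\begin{equation*}
\theta(f)=\|f\|^2-\sum_v\Bigl\|\sum_jy_j([f]_{vj})\Bigr\|^2
\end{equation*}
is a nonnegative Hermitian form on $c_{00}(W)$. The linear map $f\mapsto[f]_\emptyset$ is onto $\s A_d$. Define
\begin{equation*}
\|p\|_y^2=\inf\{\theta(f):[f]_\emptyset=p\}.
\end{equation*}
This is modeled on the required supply of a dissipative system \cite{willems}. As the quotient of a seminorm given by a semi-inner product, $\|\cdot\|_y$ is itself given by a semi-inner product. Let $\s K$ be the associated Hilbert space.

Take $p_1,\ldots,p_d\in\s A_d$, and choose any $f_i$ with $[f_i]_\emptyset=p_i$. Define $f$ by $f(\emptyset)=0$ and $f(iv)=f_i(v)$. Then $[f]_{iv}=[f_i]_v$ and $[f]_\emptyset=\sum_iz_ip_i$. Separating the term $v=\emptyset$ in the definition of $\theta(f)$ gives
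\begin{equation*}
\theta(f)=\sum_i\theta(f_i)-\Bigl\|\sum_jy_j(p_j)\Bigr\|^2 .
\end{equation*}
Taking the infimum over the $f_i$, we find that
\begin{equation}\label{storage}
\Bigl\|\sum_jy_j(p_j)\Bigr\|^2+\Bigl\|\sum_jz_jp_j\Bigr\|_y^2\le\sum_j\|p_j\|_y^2 .
\end{equation}
In particular, multiplication by $z_j$ and the map $y_j$ are contractive for $\|\cdot\|_y$. They induce commuting operators $B_j$ on $\s K$ and operators $X_j:\s K\to\s D$. By continuity, \eqref{cycle} becomes \eqref{comm} and \eqref{storage} becomes \eqref{contr}. Since $y\ne0$, we have $X\ne0$, and Lemma~\ref{block} supplies a nontrivial extension.
\end{proof}

The two claims together prove the theorem.
\end{proof}

The simplest cycles have the form $y_j(p)=p(b)x_j$ with $b\in\C^d$. For these, \eqref{cycle} reduces to $\delta_T(b)x=0$, with $\delta_T$ as in \eqref{delta}. They account for the finite-dimensional extensions. Such extensions were studied in \cite{rs}, and we include the short proof of the fact we need.

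\begin{lem}\label{point}
The following are equivalent.
\begin{enumerate}
\item $T$ has a nontrivial finite-dimensional extension.
\item $\delta_T(b)$ fails to be injective for some $b\in\ball_d$.
\item $T$ has a nontrivial extension with $\dim\s K=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (1), and choose a nonzero finite-dimensional observable datum by Lemma~\ref{reduce}(1). Let $k$ be a joint eigenvector of $B$, with eigenvalue $b$. By observability, $x=(X_jk)_j$ is nonzero. By \eqref{comm}, $\delta_T(b)x=0$. We have $|b|\le1$, and Lemma~\ref{reduce}(2), applied to $\C k$, excludes $|b|=1$. This proves (2).

If $\delta_T(b)x=0$ with $|b|<1$ and $x\ne0$, take $\s K=\C$, $B_j=b_j$ and $X_j1=\varepsilon x_j$. This is a datum for small $\varepsilon>0$, so (2) implies (3). Clearly (3) implies (1).
\end{proof}

\section{The defect ideal}\label{ideal}

Throughout this section, except in Lemma~\ref{construct} and Example~\ref{infinite}, $T$ has finite rank. Put $r=d\dim\s D$, and identify $\s D^d$ with $\C^r$ by an orthonormal basis of $\s D$. The maps $\delta_T(b)$ take values in a finite-dimensional space that does not depend on $b$. After choosing a basis of that space, we may regard $\delta_T=(\delta_{lm})$ as a matrix with $r$ columns whose entries are polynomials of degree at most one.

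\begin{mydef}
Let $N_T\subseteq\s A_d^r$ be the submodule generated by the rows of $\delta_T$. The \emph{defect ideal} $J_T$ is the ideal generated by the $r\times r$ minors of $\delta_T$. It is zero if there are fewer than $r$ rows, and it is $\s A_d$ if $r=0$.
\end{mydef}

Thus $J_T$ is the zeroth Fitting ideal of $\s A_d^r/N_T$, and it depends only on the isomorphism class of that module \cite[\S20.2]{eisenbud}. Its zeros are the points $b$ at which $\delta_T(b)$ is not injective.

A tuple $y$ of linear maps $\s A_d\to\s D$ has scalar coordinates $y^1,\ldots,y^r$. It is therefore the same thing as a linear functional on $\s A_d^r$, namely
\begin{equation*}
\Lambda_y(p_1,\ldots,p_r)=\sum_my^m(p_m).
\end{equation*}
Equation \eqref{cycle} reads $\sum_my^m(\delta_{lm}p)=0$ for all $l$ and $p$. Hence $y$ is a cycle if and only if $\Lambda_y$ vanishes on $N_T$.

\begin{thm}\label{finite}
Let $T\in\F_d$ have finite rank.
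\begin{enumerate}
\item $T$ is extremal if and only if $J_T$ is dense in $H^2_d$.
\item $T$ has only trivial finite-dimensional extensions if and only if $J_T$ has no zero in $\ball_d$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (2) is Lemma~\ref{point}. Part (1) is clear if $r=0$. For $r>0$ it follows from Theorem~\ref{main} and the next two claims.

\begin{claim}
There is a nonzero bounded cycle if and only if $N_T$ is not dense in $H^2_d\otimes\C^r$.
\end{claim}

\begin{proof}
Let $y\ne0$ be a bounded cycle. Every polynomial $p$ can be written as $[g]_\emptyset$ with $\|g\|=\|p\|_{H^2_d}$: distribute the coefficient of $z^\alpha$ equally among the $|\alpha|!/\alpha!$ words $w$ with $z^w=z^\alpha$. Fix $j$, put $f(jw)=g(w)$, and let $f$ vanish on all other words. The term $v=\emptyset$ in \eqref{bounded} gives
\begin{equation*}
\|y_j(p)\|\le M\|p\|_{H^2_d}.
\end{equation*}
Hence $\Lambda_y$ is a nonzero continuous functional that vanishes on $N_T$.

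Conversely, suppose that $\s Q=(H^2_d\otimes\C^r)\ominus N_T$ is nonzero. Let $B$ be the compression of $S$ to $\s Q$, let $\Delta$ be its defect operator, and define $P$ and $\Gamma$ as in \eqref{compress}. The closure of $N_T$ is a proper invariant subspace, so it does not contain all the constants. Thus $\Gamma\ne0$, and we can choose $e\in\s Q$ with $\Delta e\ne0$. The functional $F\mapsto\langle F,\Delta e\rangle$ is nonzero on $\s A_d^r$ and vanishes on $N_T$. It therefore equals $\Lambda_y$ for a nonzero cycle $y$.

Let $u_1,\ldots,u_r$ be the standard basis of $\C^r$. By \eqref{compress}, there are $e_m\in\s Q$ with $\Gamma u_m=\Delta e_m$, and
\begin{equation*}
y^m(p)=\langle P(p\otimes u_m),\Delta e\rangle=\langle\Delta\,p(B)\Delta e_m,e\rangle .
\end{equation*}
The second estimate of Lemma~\ref{energy} gives
\begin{equation*}
\sum_v|y^m([f]_v)|^2\le14\|e\|^2\|e_m\|^2\|f\|^2 .
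\end{equation*}
Summing over $m$ and using $\|\sum_jy_j([f]_{vj})\|^2\le d\sum_j\|y_j([f]_{vj})\|^2$, we obtain \eqref{bounded}.
\end{proof}

\begin{claim}
The module $N_T$ is dense in $H^2_d\otimes\C^r$ if and only if $J_T$ is dense in $H^2_d$.
\end{claim}

\begin{proof}
Cramer's rule gives $J_T\s A_d^r\subseteq N_T$, which proves one implication. For the other, assume that $N_T$ is dense. We show by induction on $t$ that
\begin{equation*}
\det(n_1,\ldots,n_{r-t},c_1,\ldots,c_t)\in\overline{J_T}
\end{equation*}
for all $n_i\in N_T$ and all constant vectors $c_i\in\C^r$. The case $t=0$ follows from multilinearity. Suppose that the assertion holds for some $t<r$. The map
\begin{equation*}
F\longmapsto\det(n_1,\ldots,n_{r-t-1},F,c_1,\ldots,c_t)
\end{equation*}
is continuous from $H^2_d\otimes\C^r$ to $H^2_d$, because its coefficients are polynomials. It sends $N_T$ into $\overline{J_T}$. By density it also sends every constant vector into $\overline{J_T}$, which completes the induction. For $t=r$ we obtain $1\in\overline{J_T}$, so $J_T$ is dense.
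\end{proof}

This completes the proof of the theorem.
\end{proof}

As an illustration, let $\ran D=\C u$. If $\delta_T(b)$ has a nonzero kernel, then all the vectors $(T_i-b_i)u$ are multiples of one of them. So if $u,T_1u,\ldots,T_du$ span a space of dimension at least $3$, then $J_T$ has no zeros at all and equals $\s A_d$. This is the extremal case of Theorem~\ref{rs}(4).

Our next aim is to show that the defect ideal is arbitrary. We use a general construction. In it the variable of $H^2_d$ is written $\zeta$, to distinguish it from the variable $z$ in the argument of a cycle.

\begin{lem}\label{construct}
Let $d\ge2$, let $\s E$ be a Hilbert space, and let $\s R$ be a closed subspace of $H^2_d\otimes\s E$ consisting of polynomials of degree at most one. There are $T\in\F_d$ and an invertible operator $\Omega:\s D\to\s R$ with the following property. A tuple $y$ is a cycle of $T$ if and only if there is a linear map $x:\s A_d\to\s E$ such that
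\begin{equation}\label{potential}
\Omega y_j(p)=\zeta_jx(p)-x(z_jp)\qquad\text{for all }j,p .
\end{equation}
The map $x$ is determined by $y$.
\end{lem}

\begin{proof}
The formula $\Theta(g\otimes\rho)=g\rho$ defines a bounded operator from $H^2_d\otimes\s R$ to $H^2_d\otimes\s E$ which intertwines the shifts. Let $T$ be the compression of the shift to $\s H=(\ker\Theta)^\perp$. Then $\Theta$ is injective on $\s H$, and $\Theta T_jh=\zeta_j\Theta h$. Also $\Theta\Gamma\rho=\rho$ for $\rho\in\s R$. By \eqref{compress}, $\Omega=\Theta D|_{\s D}$ is a bounded bijection from $\s D$ onto $\s R$, and so it is invertible.

Put $Y_j=\Omega y_j$. On applying $\Theta$, equation \eqref{cycle} becomes the polynomial identity
\begin{equation}\label{poly}
\zeta_iY_j(p)-Y_j(z_ip)=\zeta_jY_i(p)-Y_i(z_jp).
\end{equation}
Write $Y_j=a_j+\ell_j$, where $a_j$ is constant and $\ell_j$ is homogeneous of degree one in $\zeta$. The quadratic part of \eqref{poly} is $\zeta_i\ell_j(p)=\zeta_j\ell_i(p)$. Since $d\ge2$, it forces $\ell_j(p)=\zeta_jx(p)$ for a unique linear map $x$. For $i\ne j$, the coefficient of $\zeta_i$ in \eqref{poly} then gives $a_j(p)=-x(z_jp)$. Conversely, \eqref{potential} makes the left side of \eqref{poly} symmetric in $i$ and $j$.
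\end{proof}

\begin{thm}\label{realize}
If $d\ge2$, then every ideal $J\subseteq\s A_d$ is the defect ideal of some $T\in\F_d$ of finite rank.
\end{thm}

\begin{proof}
Choose generators $g_1,\ldots,g_t$ of $J$ and an integer $n\ge1$ bounding their degrees. Let $\s E$ be the dual of the space of polynomials of degree at most $n$, with any inner product. Let $\s R$ consist of the polynomials $x_0+\sum_j\zeta_jx_j$ with coefficients in $\s E$ such that
\begin{gather*}
x_j(g_l)=0\qquad(1\le j\le d,\ 1\le l\le t),\\
x_0(q)+\sum_{j=1}^dx_j(z_jq)=0\qquad(\deg q<n).
\end{gather*}
Let $T$ be the tuple given by Lemma~\ref{construct}. Its rank is $\dim\s R<\infty$.

The right side of \eqref{potential} lies in $\s R$ for all $j$ and $p$ precisely when
\begin{equation*}
x(p)(g_l)=0,\qquad x(p)(z_jq)=x(z_jp)(q)\quad(\deg q<n).
\end{equation*}
Put $\lambda(p)=x(p)(1)$. By induction on $\deg q$, the second condition is equivalent to $x(p)(q)=\lambda(pq)$ for $\deg q\le n$. The first then says that $\lambda$ vanishes on $J$. Thus $\lambda\mapsto y$ is a linear bijection from the algebraic dual of $\s A_d/J$ onto the space of cycles.

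By \eqref{potential}, each coordinate $y^m(p)$ is a fixed linear combination of the numbers $\lambda(pq)$ and $\lambda(z_jpq)$, where $q$ runs over the monomials of degree at most $n$. Hence $y^m(p)=\lambda(h_mp)$ for polynomials $h_m$ that depend on neither $\lambda$ nor $p$. Define a module homomorphism
\begin{equation*}
\varphi:\s A_d^r\to\s A_d/J,\qquad\varphi(p_1,\ldots,p_r)=\sum_mh_mp_m+J .
\end{equation*}
Then $\Lambda_y=\lambda\circ\varphi$. So the transpose of $\varphi$ is injective, and its range is the annihilator of $N_T$. It follows that $\varphi$ is onto and has kernel $N_T$. Therefore $\s A_d^r/N_T\cong\s A_d/J$, and taking Fitting ideals gives $J_T=J$.
\end{proof}

In each of the cases of Theorem~\ref{rs}, the obstruction to extremality can be seen at a single point of the ball. We can now test whether this is true of every tuple of finite rank.

\begin{cor}
\begin{enumerate}
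\item Let $T\in\F_2$ have finite rank. Then $T$ is extremal if and only if $\delta_T(b)$ is injective for every $b\in\ball_2$.
\item For each $d\ge4$ there is a $T\in\F_d$ of finite rank which is not extremal, although all of its finite-dimensional extensions are trivial.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Theorem~\ref{finite}, it suffices to show that an ideal $J\subseteq\s A_2$ with no zero in $\ball_2$ is dense. Write $J=gJ_0$, where $g$ is the greatest common divisor of a set of generators. The zero set $Z$ of $J_0$ is finite, and both $Z$ and the zero set of $g$ miss $\ball_2$. For $a\in Z$, the polynomial $|a|^2-\langle z,a\rangle$ vanishes at $a$ and has no zero in $\ball_2$. By the Nullstellensatz, $J$ contains
\begin{equation*}
g\prod_{a\in Z}\bigl(|a|^2-\langle z,a\rangle\bigr)^n
\end{equation*}
for some $n$. Aleman, Perfekt, Richter, Sundberg and Sunkes \cite{aprss} proved that every polynomial with no zero in $\ball_2$ is cyclic in $H^2_2$, that is, its polynomial multiples are dense. Hence $J$ is dense.

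(2) We use the polynomial $g=1-16z_1z_2z_3z_4$, whose noncyclicity is known \cite{aprss}. It has no zero in $\ball_d$, by the inequality of arithmetic and geometric means. Define a functional on $\s A_d$ by $\lambda((z_1z_2z_3z_4)^n)=16^{-n}$ for $n\ge0$, and let $\lambda$ vanish on all other monomials. It annihilates the ideal $(g)$. It is continuous on $H^2_d$, since Stirling's formula gives
\begin{equation*}
\sum_{n\ge0}256^{-n}\frac{(4n)!}{(n!)^4}\le C\sum_{n\ge0}(n+1)^{-3/2}<\infty .
\end{equation*}
So $(g)$ is not dense. Choose $T$ with $J_T=(g)$ by Theorem~\ref{realize}, and apply Theorem~\ref{finite}.
\end{proof}

For $d=3$, Theorems~\ref{finite} and~\ref{realize} show that the analogue of (1) is equivalent to the density in $H^2_3$ of every ideal with no zero in $\ball_3$. We do not pursue that question here. For principal ideals, see the recent work of Sampat \cite{sampat} on cyclic polynomials.

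At finite rank, the proof of Theorem~\ref{finite} shows that a nonzero cycle which is merely continuous on $H^2_d$ already rules out extremality. This fails at infinite rank, so condition \eqref{bounded} cannot be weakened to continuity in Theorem~\ref{main}.

\begin{example}\label{infinite}
Let $d\ge2$ and $\s E=\ell^2$. Let $U_1$ be the unilateral shift, and put $U_2=\cdots=U_d=0$. Apply Lemma~\ref{construct} to
\begin{equation*}
\s R=\Bigl\{\sum_j(\zeta_j-U_j)x_j:x_1,\ldots,x_d\in\s E\Bigr\}.
\end{equation*}
The cycles of the resulting $T$ are given by $\Omega y_j(p)=(\zeta_j-U_j)p(U)\xi$, with $\xi\in\s E$. If $\xi$ is the first basis vector, then $\|p(U)\xi\|\le\|p\|_{H^2_d}$. This gives a nonzero cycle that is continuous on $H^2_d$.

Now let $\xi\ne0$ be arbitrary, and let $f$ be the indicator function of the word consisting of $n$ ones. Then $\|f\|=1$, whereas the left side of \eqref{bounded} equals
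\begin{equation*}
\sum_{l=0}^{n-1}\|y_1(z_1^l)\|^2\ge n\,\|\Omega\|^{-2}\|\xi\|^2 .
\end{equation*}
So no nonzero cycle is bounded, and $T$ is extremal.
\end{example}

\section{The boundary of the family of row contractions}\label{boundary}

For $d=1$, the extremals form a small and rigid part of $\F_d$. We end by showing that the opposite is true in several variables. Fix $d+1$ affinely independent points $\omega_0,\ldots,\omega_d$ on the unit sphere of $\C^d$, for instance the standard basis vectors together with the negative of the first. We identify each point with the corresponding tuple of scalar operators.

\begin{thm}\label{approx}
Let $d\ge2$, and let $T\in\F_d$ act on $\s H$. Then the tuple
\begin{equation*}
T\oplus\omega_0\oplus\cdots\oplus\omega_d\quad\text{on }\s H^{d+2}
\end{equation*}
is a norm limit of extremals.
\end{thm}

\begin{proof}
Since $\rho T\to T$ as $\rho\to1$, we may assume that $\sum_jT_jT_j^*\le\rho^2I$ with $\rho<1$. The standard dilation of such a tuple \cite{mv,arveson} is the isometry
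\begin{equation*}
V:\s H\to H^2_d\otimes\s H,\qquad(Vh)(z)=D\Bigl(I-\sum_jz_jT_j^*\Bigr)^{-1}h,
\end{equation*}
which satisfies $S_j^*V=VT_j^*$. Note that $\|(Vh)(z)\|\le\|h\|/(1-\rho)$ on $\ball_d$.

For $0<t<1$, define isometries $V_l$ and a row operator $L_t$ by
\begin{equation*}
V_lh=(1-t^2)^{1/2}k_{t\omega_l}\otimes h,\qquad L_t=(V\ \ V_0\ \cdots\ V_d):\s H^{d+2}\to H^2_d\otimes\s H .
\end{equation*}
We have
\begin{equation*}
\|V_l^*V\|\le\frac{(1-t^2)^{1/2}}{1-\rho},\qquad V_l^*V_m=\frac{1-t^2}{1-t^2\langle\omega_l,\omega_m\rangle}\,I .
\end{equation*}
Hence $G_t=(L_t^*L_t)^{1/2}$ tends to $I$ in norm as $t\to1$. For $t$ near $1$, the range $\s Q_t$ of $L_t$ is closed, and $L_tG_t^{-1}$ is a unitary operator onto $\s Q_t$.

Put $M^{(t)}=T\oplus t\omega_0\oplus\cdots\oplus t\omega_d$. Then $S_j^*L_t=L_tM_j^{(t)*}$, so $\s Q_t$ is invariant under each $S_j^*$. Let $R^{(t)}$ be the compression of $S$ to $\s Q_t$. The unitary $L_tG_t^{-1}$ identifies $R_j^{(t)*}$ with $G_tM_j^{(t)*}G_t^{-1}$. After this identification, $R^{(t)}$ converges in norm to $T\oplus\omega_0\oplus\cdots\oplus\omega_d$.

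It remains to show that $R^{(t)}$ is extremal. Let $y$ be one of its cycles, fix $p\in\s A_d$, and take $i\ne j$. Let $P$ and $\Gamma$ be as in \eqref{compress} for $\s Q_t$. The defect operator of $R^{(t)}$ has the same range as $\Gamma$, so it sends $y_j(p)$ and $y_i(p)$ to vectors $\Gamma u_j$ and $\Gamma u_i$. By \eqref{cycle} and \eqref{compress}, there is $u\in\s H$ such that
\begin{equation*}
P(z_i\otimes u_j-z_j\otimes u_i-1\otimes u)=0 .
\end{equation*}
The affine function in parentheses is thus orthogonal to $k_{t\omega_l}\otimes\s H$ for every $l$. It vanishes at the $d+1$ affinely independent points $t\omega_l$, and so it is zero. Hence $u_j=0$ and $y_j(p)=0$. There are no nonzero cycles, and Theorem~\ref{main} applies.
\end{proof}

\begin{cor}
For $d\ge2$, the only model for $\F_d$ is $\F_d$ itself.
\end{cor}

\begin{proof}
Restriction to a reducing subspace is a unital $*$-representation. By Definition~\ref{model}, a model therefore contains every extremal.

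A model is also closed under norm limits. Indeed, if $R^{(n)}\to R$ in norm, then
\begin{equation*}
\|q(R,R^*)\|\le\sup_n\|q(R^{(n)},R^{(n)*})\|
\end{equation*}
for every polynomial $q$ in $2d$ noncommuting variables. So $R$ is the image of $\bigoplus_nR^{(n)}$ under a unital $*$-representation.

By Theorem~\ref{approx}, a model contains $T\oplus\omega_0\oplus\cdots\oplus\omega_d$ for every $T\in\F_d$. Restricting to the first summand, it contains $T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{agler}
J.~Agler, \emph{An abstract approach to model theory}, Surveys of some recent results in operator theory, Vol.~II, Pitman Res. Notes Math. Ser., vol.~192, Longman, Harlow, 1988, pp.~1--23.

\bibitem{aprss}
A.~Aleman, K.-M. Perfekt, S.~Richter, C.~Sundberg, and J.~Sunkes, \emph{Cyclicity in the Drury--Arveson space and other weighted Besov spaces}, Trans. Amer. Math. Soc. \textbf{377} (2024), 1273--1298.

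\bibitem{arveson}
W.~Arveson, \emph{Subalgebras of $C^*$-algebras III: Multivariable operator theory}, Acta Math. \textbf{181} (1998), 159--228.

\bibitem{dp}
K.~R. Davidson and D.~R. Pitts, \emph{Invariant subspaces and hyper-reflexivity for free semigroup algebras}, Proc. London Math. Soc. \textbf{78} (1999), 401--430.

\bibitem{didas}
M.~Didas, \emph{Spherical isometries are reflexive}, Integral Equations Operator Theory \textbf{52} (2005), 599--604.

\bibitem{douglas}
R.~G. Douglas, \emph{On majorization, factorization, and range inclusion of operators on Hilbert space}, Proc. Amer. Math. Soc. \textbf{17} (1966), 413--415.

\bibitem{dm}
M.~A. Dritschel and S.~McCullough, \emph{Model theory for hyponormal contractions}, Integral Equations Operator Theory \textbf{36} (2000), 182--192.

\bibitem{dmw}
M.~A. Dritschel, S.~McCullough, and H.~J. Woerdeman, \emph{Model theory for $\rho$-contractions, $\rho\le2$}, J. Operator Theory \textbf{41} (1999), 321--350.

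\bibitem{eisenbud}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics, vol.~150, Springer, New York, 1995.

\bibitem{eschmeier}
J.~Eschmeier, \emph{On the reflexivity of multivariable isometries}, Proc. Amer. Math. Soc. \textbf{134} (2006), 1783--1789.

\bibitem{mv}
V.~M\"uller and F.-H. Vasilescu, \emph{Standard models for some commuting multioperators}, Proc. Amer. Math. Soc. \textbf{117} (1993), 979--989.

\bibitem{popescu}
G.~Popescu, \emph{Multi-analytic operators on Fock spaces}, Math. Ann. \textbf{303} (1995), 31--46.

\bibitem{rs}
S.~Richter and C.~Sundberg, \emph{Joint extensions in families of contractive commuting operator tuples}, J. Funct. Anal. \textbf{258} (2010), 3319--3346.

\bibitem{sampat}
J.~Sampat, \emph{Complete characterization of cyclic polynomials on polyballs}, preprint, arXiv:2611.37886.

\bibitem{taylor}
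J.~L. Taylor, \emph{A joint spectrum for several commuting operators}, J. Funct. Anal. \textbf{6} (1970), 172--191.

\bibitem{timko}
E.~J. Timko, \emph{Some examples of extremal triples of commuting contractions}, arXiv:1610.06118.

\bibitem{willems}
J.~C. Willems, \emph{Dissipative dynamical systems, Part I: General theory}, Arch. Rational Mech. Anal. \textbf{45} (1972), 321--351.

\end{thebibliography}

\end{document}
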